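# A short proof of the presentation of the torsion CoHA of a weighted projective line of type (2,…,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peerenboom described the cohomological Hall algebra of torsion sheaves on a weighted projective line with weights $(2,\dots,2)$ by generators and relations. We give a short direct proof, uniform in the number of weighted points. A PBW basis comes from one stratification: add a section to the sheaf and record the subsheaf it generates. The relations follow from a few point counts and divisor classes by applying derivations.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb X$ be the complex weighted projective line with weight $2$ at $n\ge 0$ distinct points $\lambda_1,\dots,\lambda_n$. Let $\mathcal H$ be the cohomological Hall algebra (CoHA) of its torsion sheaves, with rational coefficients. It is graded by $\mathbb Z\times\mathbb N^{n+1}$; the definition is recalled in §2. We write $d=(d_0,\dots,d_n)\in\mathbb N^{n+1}$ and $|d|=\sum d_i$. Put $\delta=(1,\dots,1)$. For $1\le k\le n$, let $\epsilon_k$ be the unit vector in position $k$, and put $\phi_k=\delta-\epsilon_k$.

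Let $\mathscr P_n$ be the $\mathbb Q$-algebra with generators $e_{k,i},f_{k,i},g_i,h_i$ ($1\le k\le n$, $i\ge0$), of respective degrees
$$(2i+1,\epsilon_k),\qquad(2i+1,\phi_k),\qquad(2i,\delta),\qquad(2i+2,\delta),$$
and the following relations. Braces denote anticommutators.

- **(R1)** $\{e_{k,i},e_{k,j}\}=\{f_{k,i},f_{k,j}\}=0$.
- **(R2)** $\{e_{k,i},f_{k,j}\}=h_{i+j}$.
- **(R3)** For $k\ne l$, the elements $e_{k,i},f_{k,i}$ commute with $e_{l,j},f_{l,j}$. Each $h_i$ commutes with all $e_{k,j},f_{k,j},h_j$.
- **(R4)** $[g_i,e_{k,j}]=\sum_{r=0}^{j-1}h_{i+j-1-r}\,e_{k,r}$.
- **(R5)** For $u\in\{f_k,g,h\}$ and $i\le j$,
$$[g_i,u_j]=-[g_j,u_i]=\kappa_u\sum_{r=i}^{j-1}u_r\,h_{i+j-1-r},$$
where $\kappa_g=2$ and $\kappa_{f_k}=\kappa_h=1$.

This is the algebra of [P, §5]. There the generators are called $e_{k,2i+1},f_{k,2i+1},g_{2i},h_{2i+2}$, and the monoid $\mathbb N^{n+1}$ is called $\Lambda_n^+$.

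Order the generators by
$$g_0<h_0<f_{1,0}<\dots<f_{n,0}<g_1<h_1<f_{1,1}<\cdots,$$
followed by all the $e_{k,i}$ in lexicographic order. A *standard monomial* is a nondecreasing word in which no $e_{k,i}$ or $f_{k,i}$ is repeated.

**Theorem** (Peerenboom [P, Theorem 7.1]). *For all $n\ge0$ and all $\lambda_1,\dots,\lambda_n$, there is an isomorphism $\mathscr P_n\cong\mathcal H$ of $\mathbb Z\times\mathbb N^{n+1}$-graded algebras. The standard monomials form a basis.*

### 1.2. Previous work

The case $n=0$ is due to Franzen and Reineke [FR]. Jindal and Lim [JL] give a shuffle description and a presentation for every smooth curve without weighted points. For projective curves they also credit the shuffle description to unpublished work of Schiffmann and Vasserot. General PBW theorems are proved by sheaf-theoretic methods in [DM] and [BDIKP], but they do not give the relations.

The only proof for general $n$ that I know is Peerenboom's. It has five steps.

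1. The moduli stacks are given affine pavings by matrix normal forms. This yields purity and identifies cohomology with Chow groups.
2. Algebra maps between the CoHAs for different $n$ are constructed by refined intersection theory.
3. The relations are transported from $n=0,1,2$, where they rest on [FR] and further shuffle computations.
4. Generation is deduced from the localization sequence for Chow groups.
5. The graded dimension is computed from Meinhardt's theorem [M] identifying Donaldson–Thomas invariants with intersection cohomology.

### 1.3. What is new

The contribution of this paper is the proof.

Steps 1, 4 and 5 are replaced by Proposition 4, which yields generation and linear independence together. Its geometric content is that a finite-length quotient of $\mathcal O_{\mathbb X}$ is given by a divisor, and divisors form projective spaces.

Steps 2 and 3 are replaced by §3. It verifies every relation directly for every $n$. The families (R4) and (R5) are deduced formally from four identities of lowest degree.

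The proof needs no Donaldson–Thomas theory, Hodge theory, decomposition theorem, torus localization or shuffle model of $\mathcal H$. It uses no result of [P] and does not assume the case $n=0$. Its inputs are the basic facts about the moduli stacks that enter the definition of $\mathcal H$, together with textbook tools such as the Gysin sequence.

Several ingredients are known. Stratifying framed objects by the subobject that the framing generates appears in Engel–Reineke [ER]. The operation $v*\tau(v')$ below is used in [F] and [JL] to describe framed moduli spaces in terms of a CoHA. We go in the opposite direction, and recover the whole CoHA from framed moduli spaces that are just the $\mathbb P^m$. Splitting Gysin sequences along a stratification is a classical method [AB]. The action of tautological classes on CoHAs is standard; see for example [DHKSV, §7]. The final reordering argument follows [FR].

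## 2. Setting

### 2.1. Torsion sheaves

We recall the basic description of torsion sheaves on $\mathbb X$; see [GL]. Let $\pi:\mathbb X\to\mathbb P^1$ be the coarse moduli map, and let $D_k$ be the divisor with $2D_k=\pi^*\lambda_k$. Points of $\mathbb P^1$ other than the $\lambda_k$ are called *ordinary*. Supports are taken in $\mathbb P^1$. For $t\in\mathbb P^1$, let $\ell_t$ be a nonzero linear form vanishing at $t$, and let $\mathcal O_t$ be the structure sheaf of the divisor $\pi^*t$.

On torsion sheaves we have the exact functors
$$V(M)=H^0(M),\qquad V_k(M)=H^0(M(D_k)),\qquad W(M)=H^0(M\otimes\pi^*\mathcal O(1)).$$
The *class* of $M$ is $d=(\dim V,\dim V_1,\dots,\dim V_n)$, and $\dim W=d_0$. Multiplication gives maps $\ell_t:V\to W$, and $\ell_{\lambda_k}$ factors as
$$V\xrightarrow{a_k}V_k\xrightarrow{b_k}W.$$
These data form the regular representation of the canonical algebra that corresponds to $M$.

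Near $\lambda_k$, the stack $\mathbb X$ is an open substack of $[\operatorname{Spec}\mathbb C[\zeta]/\mu_2]$. Torsion sheaves supported in this chart, and their families, are therefore $\mathbb Z/2$-graded $\mathbb C[\zeta]$-modules. They are pairs of maps
$$a_k:V\to V_k,\qquad b_k:V_k\to W\cong V,$$
subject only to an open condition on the eigenvalues of $b_ka_k$. We call this the *local model*.

The simple sheaves are the $\mathcal O_t$ for ordinary $t$, of class $\delta$, and
$$S_k=\mathcal O_{D_k}(D_k)\ \text{ of class }\epsilon_k,\qquad T_k=\mathcal O_{D_k}\ \text{ of class }\phi_k.$$
The only proper nonzero subsheaf of $\mathcal O_{\lambda_k}$ is $S_k$, with quotient $T_k$. Evaluating on simple sheaves shows that the Euler form is
$$\langle\gamma,d\rangle=\sum_{k=1}^n(\gamma_k-\gamma_0)(d_k-d_0).$$

### 2.2. The Hall algebra

Let $\mathfrak M_d$ be the stack of torsion sheaves of class $d$. Let $\mathfrak E_{\gamma,d}$ be the stack of exact sequences $0\to M'\to M\to M''\to0$ with $M'$ of class $\gamma$ and $M''$ of class $d$. There are maps
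$$\mathfrak M_\gamma\times\mathfrak M_d\xleftarrow{\ q\ }\mathfrak E_{\gamma,d}\xrightarrow{\ p\ }\mathfrak M_{\gamma+d}.$$
The construction of the CoHA rests on the following standard facts. See [M, §3] for hereditary categories, and [T] for background on moduli of sheaves on stacky curves.

- $\mathfrak M_d$ is a smooth quotient stack of finite type, of dimension $-\langle d,d\rangle$ if nonempty.
- $q$ is a vector bundle stack with fibres $[\operatorname{Ext}^1(M'',M')/\operatorname{Hom}(M'',M')]$. In particular, $q$ and its base changes induce isomorphisms on cohomology.
- $p$ is representable and proper. The tangent space to its fibre at $M'\subset M$ is $\operatorname{Hom}(M',M'')$.

The CoHA [KS] is the associative algebra
$$\mathcal H=\bigoplus_dH^*(\mathfrak M_d,\mathbb Q),\qquad v*v'=p_*q^*(v\boxtimes v').$$
The summand $H^j(\mathfrak M_d)$ has degree $(j+\langle d,d\rangle,d)$. All $\mathbb Z$-degrees are nonnegative.

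Each nonempty $\mathfrak M_d$ is connected. Indeed, the fibres of $q$ are connected, so a sheaf lies in the same component as the sum of its composition factors. The family $(\mathcal O_t)_{t\in\mathbb P^1}$ connects $S_k\oplus T_k$, and every $\mathcal O_t$, to a fixed ordinary $\mathcal O_{t_0}$. So each component contains a sheaf
$$\mathcal O_{t_0}^{\oplus m}\oplus\bigoplus_k\bigl(S_k^{\oplus s_k}\oplus T_k^{\oplus r_k}\bigr),\qquad s_kr_k=0.$$
This sheaf is determined by $d$, since $s_k-r_k=d_k-d_0$ and $m=d_0-\sum r_k$.

### 2.3. Generators and tautological operators

The functors $V,V_k,W$ define vector bundles on each $\mathfrak M_d$. Put
$$x=c_1(V),\qquad y_k=c_1(V_k),\qquad z=c_1(W),\qquad\omega=z-x.$$
Define
$$e_{k,i}=y_k^i\in H^*(\mathfrak M_{\epsilon_k}),\qquad f_{k,i}=x^i\in H^*(\mathfrak M_{\phi_k}),$$
$$g_i=x^i\in H^*(\mathfrak M_\delta),\qquad h_i=x^i\omega\in H^*(\mathfrak M_\delta).$$
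These classes have the degrees prescribed in §1.1. Words in the letters $e,f,g,h$ will always mean Hall products. Polynomials in characteristic classes, and a dot, will mean cup products.

On $\mathfrak E_{\gamma,d}$ there is an exact sequence $0\to V'\to p^*V\to V''\to0$, where $V'=V(M')$ and $V''=V(M'')$. The same holds for $V_k$ and $W$. The projection formula therefore shows:

- Cup product with a linear combination of components of $\operatorname{ch}V$, $\operatorname{ch}V_k$ and $\operatorname{ch}W$ is a **derivation** of $\mathcal H$. Examples are $x$ and $\omega$.
- Cup product with the Euler class $c_{d_0}(V)$ is an **algebra endomorphism** $\tau$ of $\mathcal H$. It fixes each $e_{k,i}$, and raises the index $i$ of $f_{k,i},g_i,h_i$ by one.

For ordinary $t$, the section $\det\ell_t$ of $\det W\otimes\det V^{-1}$ vanishes exactly at the sheaves whose support contains $t$. Its divisor has class $\omega$. On $\mathfrak M_{\epsilon_k}$ and $\mathfrak M_{\phi_k}$ this divisor is empty. On $\mathfrak M_\delta$ it is the reduced substack $\{\mathcal O_t\}\cong B\mathbb G_m$, because the sheaves with ordinary support form the open substack $(\mathbb P^1\setminus\{\lambda_1,\dots,\lambda_n\})\times B\mathbb G_m$. These substacks are disjoint for different $t$, so $\omega^2=0$ on $\mathfrak M_\delta$. Hence
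$$\omega\cdot g_i=h_i,\qquad\omega\cdot h_i=\omega\cdot e_{k,i}=\omega\cdot f_{k,i}=0.\tag{1}$$

### 2.4. Adding a section

Let $\mathfrak V_d$ be the total space of $V$ over $\mathfrak M_d$. It parametrizes pairs $(M,s)$ with $s\in H^0(M)$. Let $\mathfrak Y_{\gamma,d}$ be the total space of $V'$ over $\mathfrak E_{\gamma,d}$. It parametrizes triples $(M',M,s)$ with $M'\subset M$ and $s\in H^0(M')$. By pullback, we identify the cohomology of these stacks with that of $\mathfrak M_d$ and $\mathfrak M_\gamma\times\mathfrak M_d$, respectively.

Forgetting $M'$ gives a proper representable map $\rho:\mathfrak Y_{\gamma,d}\to\mathfrak V_{\gamma+d}$. It is the inclusion $V'\subset p^*V$, whose normal bundle is $V''$, followed by a base change of $p$. Therefore
$$\rho_*(v\boxtimes v')=v*\tau(v').\tag{2}$$

## 3. The relations

**Lemma 1.** *Relations (R1)–(R3) hold in $\mathcal H$. The standard monomials in the $e_{k,i}$ form a basis of $\bigoplus_{d_0=0}H^*(\mathfrak M_d)$.*

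*Proof.* By the local model, $\mathfrak M_{r\epsilon_k}$ and $\mathfrak M_{r\phi_k}$ are both $B\mathrm{GL}_r$. The $r$-fold Hall product is push-forward from the full flag bundle. In terms of the Chern roots $\eta_1,\dots,\eta_r$, the classical push-forward formula gives
$$e_{k,i_1}\cdots e_{k,i_r}=\frac{\det(\eta_a^{i_b})_{a,b}}{\prod_{a<b}(\eta_b-\eta_a)},$$
and likewise for $f_k$ (compare [KS, §2.5]). This proves (R1).

For $i_1<\dots<i_r$ these are the Schur polynomials, which form a basis of $H^*(B\mathrm{GL}_r)$. If $d_0=0$, then $\mathfrak M_d=\prod_kB\mathrm{GL}_{d_k}$, and the Hall product of the different factors is the Künneth product. This proves the basis statement.

Each of $e_{k,i},f_{k,i},h_i$ is pushed forward from a substack $B\mathbb G_m$ consisting of one simple sheaf: $S_k$, $T_k$ or $\mathcal O_t$, respectively. Here $t$ is any ordinary point. Over a pair of sheaves with disjoint supports, $q$ is an isomorphism and $p$ is the direct sum map, which is symmetric. This proves (R3); for $[h_i,h_j]$, use two different points $t$.

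Finally, by the local model, $p$ identifies $\mathfrak E_{\phi_k,\epsilon_k}$ and $\mathfrak E_{\epsilon_k,\phi_k}$ with the divisors $\{a_k=0\}$ and $\{b_k=0\}$ in $\mathfrak M_\delta$. Thus
$$f_{k,j}e_{k,i}=x^jy_k^i(y_k-x),\qquad e_{k,i}f_{k,j}=x^jy_k^i(z-y_k).\tag{3}$$
By (1), $\omega(y_k-x)=\omega\cdot(f_{k,0}e_{k,0})=0$. So the sum of the two classes in (3) is $x^jy_k^i\omega=x^{i+j}\omega$. This is (R2). ∎

We will use two elementary rules. Let $\psi:Y\to Z$ be a proper representable map of smooth connected stacks.

- **(A)** If $\dim Y=\dim Z$ and some fibre consists of $r$ reduced points, then $\psi_*1=r$. Indeed, $\psi$ is finite étale of degree $r$ over a neighbourhood of that point of $Z$.
- **(B)** If some fibre is a single reduced point, then $\psi_*1=[\psi(Y)]$. Indeed, $\psi$ is a closed immersion over a neighbourhood of that point, so it is birational onto its image.

For $I\subset\{1,\dots,n\}$, put $\phi_I=\sum_{k\in I}\phi_k$ and $f_I=\prod_{k\in I}f_{k,0}$.

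**Lemma 2.** *We have $g_0^mf_I=m!$ in $H^0(\mathfrak M_{m\delta+\phi_I})$, and*
$$[g_0,e_{k,0}]=0,\qquad[g_0,f_{k,0}]=0,\qquad[g_0,h_0]=0,\qquad[g_0,g_1]=2g_0h_0.$$

*Proof.* *Products in $H^0$.* Suppose $\langle\gamma,d\rangle=0$, so that the source and target of $p$ have equal dimension. Suppose that $M$, of class $\gamma+d$, is a direct sum of simple sheaves with distinct supports. Its subsheaves $M'$ are the partial sums, and $\operatorname{Hom}(M',M/M')=0$. By (A), the Hall product of the classes $1\in H^0(\mathfrak M_\gamma)$ and $1\in H^0(\mathfrak M_d)$ is the number of partial sums of class $\gamma$.

Apply this to $\mathcal O_{t_1}\oplus\dots\oplus\mathcal O_{t_m}\oplus\bigoplus_{k\in I}T_k$, with distinct ordinary $t_j$. Induction gives $g_0^mf_I=m!$. Applied to $\mathcal O_t\oplus S_k$ and $\mathcal O_t\oplus T_k$, it shows that the product of $g_0$ with $e_{k,0}$ or $f_{k,0}$ is $1$ in either order.

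*The commutator $[g_0,h_0]$.* Fix distinct ordinary points $t,t'$, and put $M_0=\mathcal O_t\oplus\mathcal O_{t'}$. The classes $h_0g_0$ and $g_0h_0$ are the push-forwards of $1$ from the smooth connected stacks
$$q^{-1}(\{\mathcal O_t\}\times\mathfrak M_\delta)\qquad\text{and}\qquad q^{-1}(\mathfrak M_\delta\times\{\mathcal O_t\}).$$
Both have image $\{M:t\in\operatorname{supp}M\}$, and both have a single reduced point over $M_0$. By (B), $h_0g_0=g_0h_0$.

*The commutator $[g_0,g_1]$.* By (2), $g_0g_1=\rho_*1$ for the map $\rho:\mathfrak Y_{\delta,\delta}\to\mathfrak V_{2\delta}$. Consider the section
$$\Delta(M,s)=\ell_ts\wedge\ell_{t'}s$$
of $\det W$ on $\mathfrak V_{2\delta}$. We claim that its zero set is the image of $\rho$.

If $s\in H^0(M')$ with $M'$ of class $\delta$, then $\Delta(M,s)=0$ because $W(M')$ is a line. Conversely, suppose $\Delta(M,s)=0$. We seek a subsheaf of class $\delta$ containing $s$. We may assume $s\neq0$, since the binary quadratic form $\Delta(M,-)$ has a nontrivial zero and every subsheaf contains $0$. Some nonzero linear form kills $s$, so the subsheaf $\mathcal Os$ generated by $s$ is a nonzero quotient of some $\mathcal O_{t''}$. It therefore has class $\delta$ or is some $T_k$. In the second case $M/\mathcal Os$ has class $\delta+\epsilon_k$, so its map $b_k$ has a kernel, and it contains $S_k$. The preimage of $S_k$ in $M$ has class $\delta$. This proves the claim, and shows that the zero set of $\Delta$ is irreducible.

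On $V(M_0)=\mathbb C^2$, the form $\Delta$ is a nonzero multiple of $s_1s_2$. At the point $(M_0,(1,0))$ it vanishes to first order, and the fibre of $\rho$ is one reduced point. Hence the divisor of $\Delta$ is reduced, and (B) gives
$$g_0g_1=c_1(W)=z.$$
Applying the derivation $x$ to $g_0^2=2$ gives $g_0g_1+g_1g_0=2x$. Therefore
$$[g_0,g_1]=2z-2x=\omega\cdot g_0^2=h_0g_0+g_0h_0=2g_0h_0.\qquad∎$$

**Lemma 3.** *Relations (R4) and (R5) hold in $\mathcal H$.*

*Proof.* We drop the index $k$. For $j\ge1$, consider the derivation $\xi_j=j!\,(\operatorname{ch}_jV_k-\operatorname{ch}_jV)$. Using (3), we have
$$\xi_j\cdot e_0=e_j,\qquad\xi_j\cdot f_0=-f_j,\qquad\xi_j\cdot g_0=y^j-x^j=\sum_{r=0}^{j-1}f_{j-1-r}e_r.$$
Apply $\xi_j$ to $[g_0,e_0]=0$. By (R1) and (R2),
$$[g_0,e_j]=\sum_{r=0}^{j-1}[e_0,f_{j-1-r}e_r]=\sum_{r=0}^{j-1}h_{j-1-r}e_r.$$
This also holds for $j=0$. Applying $\tau^i$ gives (R4).

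Next we show that, for $u\in\{f,g,h\}$,
$$[g_0,u_0]=0,\qquad[g_0,u_1]=\kappa_uu_0h_0.\tag{4}$$
After Lemma 2, only the second identity for $u=f$ and $u=h$ remains. Applying $\xi_1$ to $[g_0,f_0]=0$ gives
$$[g_0,f_1]=[f_0e_0,f_0]=f_0h_0.$$
Applying $x$ to $[g_0,h_0]=0$, and $\omega$ to $[g_0,g_1]=2g_0h_0$, gives
$$[g_1,h_0]+[g_0,h_1]=0,\qquad[h_0,g_1]+[g_0,h_1]=2h_0^2.$$
Adding these gives $[g_0,h_1]=h_0^2$. This proves (4).

Now define linear maps $C,B:\mathbb Q[X,Y]\to\mathcal H$ and an operator $\partial$ on $\mathbb Q[X,Y]$ by
$$C(X^iY^j)=[g_i,u_j],\qquad B(X^iY^j)=\kappa_uu_ih_j,\qquad\partial P=\frac{P(X,Y)-P(Y,X)}{Y-X}.$$
Both $C$ and $B$ carry multiplication by $X+Y$ to the derivation $x$, and multiplication by $XY$ to $\tau$. So $C$ and $B\circ\partial$ are maps of modules over the ring of symmetric polynomials. Over this ring, $\mathbb Q[X,Y]$ is generated by $1$ and $Y$. The two maps agree on these generators by (4). Hence $C=B\circ\partial$. This is (R5), because for $i\le j$,
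$$\partial(X^iY^j)=-\partial(X^jY^i)=\sum_{r=i}^{j-1}X^rY^{i+j-1-r}.\qquad∎$$

## 4. The basis

Call a word $w=g_0^ah_0^bf_I$, with $a,b\ge0$ and $I\subset\{1,\dots,n\}$, a *block*. The empty word is a block.

**Proposition 4.** *As $w$ runs over the blocks and $v$ over a homogeneous basis of $\mathcal H$, the elements $w*\tau(v)$ form a basis of $\mathcal H$.*

*Proof.* **Step 1: sheaves generated by their section.** Let $\mathfrak V_\gamma^\circ\subset\mathfrak V_\gamma$ be the open substack where $s:\mathcal O_{\mathbb X}\to M$ is surjective. Such a pair has no nontrivial automorphisms, and it is $(\mathcal O_D,1)$ for a unique effective divisor $D$ on $\mathbb X$. We can write uniquely
$$D=\pi^*E+\sum_{k\in I}D_k,$$
with $E$ an effective divisor on $\mathbb P^1$. Then $\gamma=m\delta+\phi_I$, where $m=\deg E$. The class $\gamma$ determines $m$ and $I$.

For such $\gamma$, the universal divisor of degree $m$ on $\mathbb P^1$ gives a bijective morphism $\mathbb P^m\to\mathfrak V_\gamma^\circ$. The target is a smooth algebraic space, so this is an isomorphism by Zariski's main theorem.

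For ordinary $t$, the zero set of $\det\ell_t$ on $\mathbb P^m$ is the hyperplane $\{E\ni t\}$. Thus $1,\omega,\dots,\omega^m$ restrict to a basis of $H^*(\mathbb P^m)$. Apply the derivation $\omega$ to $g_0^mf_I=m!$ a total of $b$ times. By (1) and $[g_0,h_0]=0$, we obtain
$$g_0^{m-b}h_0^bf_I=(m-b)!\,\omega^b\qquad(0\le b\le m).$$
So *the blocks of class $\gamma$ restrict to a basis of $H^*(\mathfrak V_\gamma^\circ)$.*

**Step 2: the stratification.** Fix $d$. List the classes of the form $m\delta+\phi_I$ that are componentwise at most $d$ as $\gamma^1=0,\gamma^2,\dots,\gamma^L$, with $|\gamma^r|$ nondecreasing. Let
$$\rho_r:\mathfrak Y_{\gamma^r,\,d-\gamma^r}\to\mathfrak V_d$$
be the proper map of §2.4. Let $U_r\subset\mathfrak V_d$ be the open complement of the images of $\rho_1,\dots,\rho_{r-1}$. A proper subsheaf has a class with smaller $|\cdot|$. Hence $U_r$ consists of the pairs $(M,s)$ for which $\mathcal Os$ has class $\gamma^i$ with $i\ge r$. In particular, $U_1=\mathfrak V_d$ and $U_{L+1}=\emptyset$.

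It follows that $Z_r=\rho_r^{-1}(U_r)$ is the locus where $s$ generates $M'$. The map
$$Z_r\to\mathfrak V_{\gamma^r}^\circ\times\mathfrak M_{d-\gamma^r}$$
is a base change of $q$. So $Z_r$ is smooth (possibly empty), and
$$H^*(Z_r)=H^*(\mathfrak V_{\gamma^r}^\circ)\otimes H^*(\mathfrak M_{d-\gamma^r}).\tag{5}$$

On $Z_r$, the subsheaf $M'$ is the image of $s$, also in families. Hence $Z_r\to U_r$ is a proper monomorphism, that is, a closed immersion. Its complement is $U_{r+1}$. Writing $\nu_r$ for its codimension, we have the Gysin sequence
$$\cdots\to H^{j-2\nu_r}(Z_r)\to H^j(U_r)\to H^j(U_{r+1})\to\cdots.\tag{6}$$
The first stratum $Z_1$ is the zero section, so $\nu_1=d_0$.

**Step 3: odd cohomology vanishes.** We show that $H^j(\mathfrak M_d)=0$ for odd $j$, by induction on $|d|+j$. If $d_0=0$, then $\mathfrak M_d=\prod_kB\mathrm{GL}_{d_k}$ and the claim is clear. Suppose $d_0>0$. By (5) and Step 1, each $H^{j-2\nu_r}(Z_r)$ is a sum of groups $H^{j'}(\mathfrak M_{d-\gamma^r})$ with $j'\le j-2\nu_r$ odd. These vanish by induction: for $r=1$ we have $j'<j$, and for $r>1$ we have $|d-\gamma^r|<|d|$. By (6) and descending induction on $r$, we get $H^j(U_1)=0$. This group is $H^j(\mathfrak M_d)$.

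Consequently all $Z_r$, and by (6) all $U_r$, have only even cohomology. So (6) breaks into short exact sequences
$$0\to H^{*-2\nu_r}(Z_r)\to H^*(U_r)\to H^*(U_{r+1})\to0.$$

**Step 4: conclusion.** Let $w$ run over the blocks of class $\gamma^r$, and $v$ over a basis of $H^*(\mathfrak M_{d-\gamma^r})$. By Step 1 and (5), the classes $w\boxtimes v$ restrict to a basis of $H^*(Z_r)$. By (2), the classes
$$w*\tau(v)=\rho_{r*}(w\boxtimes v)$$
therefore restrict on $U_r$ to a basis of the kernel of $H^*(U_r)\to H^*(U_{r+1})$. By descending induction on $r$, the classes obtained from $\gamma^r,\dots,\gamma^L$ restrict to a basis of $H^*(U_r)$. The case $r=1$ is the proposition. ∎

**Corollary 5.** *The standard monomials form a basis of $\mathcal H$.*

*Proof.* By Lemma 1, we can choose a homogeneous basis $\{v\}$ of $\mathcal H$ whose members with $d_0=0$ are the standard monomials in the $e_{k,i}$. Apply Proposition 4 a total of $N$ times. Since $\tau$ is an algebra endomorphism, the elements
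$$w_0*\tau(w_1)*\dots*\tau^{N-1}(w_{N-1})*\tau^N(v),$$
with $w_0,\dots,w_{N-1}$ blocks, form a basis of $\mathcal H$.

If $v$ has $d_0>0$, this element has $\mathbb Z$-degree at least $2N$. If $v$ has $d_0=0$, it is a standard monomial. Every standard monomial of degree less than $2N$ arises exactly once in this way, because its letters $f_{k,i},g_i,h_i$ all have $i<N$. So the standard monomials form a basis in degrees less than $2N$, and $N$ is arbitrary. ∎

## 5. Proof of the theorem

By Lemmas 1 and 3, the classes of §2.3 define a homomorphism of graded algebras $\mathscr P_n\to\mathcal H$.

Give each $g_i$ weight $2$ and every other generator weight $1$. By (R1)–(R5), any two generators of $\mathscr P_n$ commute up to sign, modulo words of smaller weight. Also $e_{k,i}^2=f_{k,i}^2=0$. By induction on the weight of a word, and then on its number of inversions, the standard monomials span $\mathscr P_n$.

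By Corollary 5, the homomorphism sends this spanning family to a basis of $\mathcal H$. It is therefore an isomorphism, and the standard monomials are a basis of both algebras. ∎
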